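\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{Theorem}{Theorem}

\newcommand\pa{\partial}
\newcommand\bbN{\mathbb N}
\newcommand\bbR{\mathbb R}
\newcommand\CI{\mathcal{C}^{\infty}}
\newcommand\CId{\dot{\mathcal{C}}^{\infty}}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cN{\mathcal N}
\newcommand\cQ{\mathcal Q}
\newcommand\cS{\mathcal S}
\newcommand\cV{\mathcal V}
\newcommand\Diff{\operatorname{Diff}}
\newcommand\End{\operatorname{End}}
\newcommand\Id{\operatorname{Id}}
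\newcommand\Spec{\operatorname{Spec}}
\newcommand\cl{\operatorname{cl}}
\newcommand\grad{\operatorname{grad}}
\newcommand\phg{\mathrm{phg}}
\newcommand\lf{\mathrm{lf}}
\newcommand\rf{\mathrm{rf}}
\newcommand\ff{\mathrm{ff}}
\newcommand\zf{\mathrm{zf}}
\newcommand\fbf{\phi\mathrm{bf}}

\begin{document}
\title[Low energy limit without a triple space]{The low energy limit of fibered boundary Dirac operators without a triple space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kottke and Rochon describing the Schwartz kernel of $(\eth_\phi+k\gamma)^{-1}$ as $k\searrow 0$, where $\eth_\phi$ is a Dirac operator for a fibered boundary metric. We recover all of their bounds on the index sets. The proof has two reductions. A symbolic construction, in which the distance to the boundary serves as an additional mass, removes the fiber diagonal. A finite Taylor expansion then turns the right variable of the kernel into a parameter. What remains is an equation for a single section. Neither a triple space nor a composition theorem for low energy operators is needed.
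\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Many complete Riemannian manifolds, ALF gravitational instantons among them, resemble at infinity a bundle with compact fibers over the large end of a cone. Such a manifold is the interior of a compact manifold $M$ whose boundary carries a fiber bundle $\phi:\pa M\to Y$. In terms of a boundary defining function $x$, its metric is modelled on
\begin{equation}\label{int.1}
 \frac{dx^2}{x^4}+\frac{\phi^*g_Y}{x^2}+g_v,
\end{equation}
where $\phi^*g_Y+g_v$ is a metric on $\pa M$ for which $\phi$ is a Riemannian submersion. These are the fibered boundary metrics of Mazzeo and Melrose \cite{MM}. When the fibers are points, they are asymptotically conical.

For the natural operators on these manifolds, zero usually belongs to the continuous spectrum, and the behavior of the resolvent at a small energy $k^2$ depends on how $k$ compares with $x$. In the asymptotically conical case, Guillarmou and Hassell \cite{GH1,GH2}, following a proposal of Melrose and S\'a Barreto, showed that the kernel of $(\Delta+k^2)^{-1}$ is polyhomogeneous on a blow-up of $M^2\times[0,\infty)_k$. Guillarmou and Sher \cite{GS} extended this to differential forms. Non-trivial fibers were treated by Kottke and Rochon \cite{KR} for Dirac operators, and independently by Grieser, Talebi and Vertman \cite{GTV} for the Hodge Laplacian under some further hypotheses. The first of these results is an ingredient in the analysis of quasi-fibered boundary metrics in \cite{KR1}. We refer to \cite{GSV} for a survey.

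To state it, let $\eth_\phi$ be a Dirac operator on a Clifford module $E\to M$, for a metric that agrees with \eqref{int.1} to second order. It induces a family $D_v$ of operators on the fibers of $\phi$. If their kernels form a vector bundle over $Y$, there is also an indicial family $I(\lambda)$ acting on sections of this bundle. Let $\gamma\in\CI(M;\End(E))$ be self-adjoint, with
\begin{equation}\label{int.2}
 \gamma^2=\Id,\qquad \gamma\eth_\phi+\eth_\phi\gamma=0.
\end{equation}

\begin{Theorem}[Kottke--Rochon]\label{int.3}
Suppose that $\ker D_v$ is a vector bundle and that $I(\lambda)$ is invertible for $\operatorname{Re}\lambda\in[-1,0]$. Then $(\eth_\phi+k\gamma)^{-1}$ is a low energy fibered boundary pseudodifferential operator of order $-1$.
\end{Theorem}

The purpose of this paper is to give a simpler proof of this result in its precise form, \cite[Theorem~7.4]{KR}, which is Theorem~\ref{le.1} below. Its last assertion is obtained under a slightly weaker hypothesis than in \cite{KR}.

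The proofs in \cite{KR} and \cite{GTV} have the same architecture. They first describe the kernel of a generalized inverse at $k=0$ in a large $\phi$-calculus, building on \cite{Vaillant}. They match this kernel with the kernels of the inverses of the other model operators. Finally, they sum a Neumann series, which requires a composition theorem, proved on a triple space. We use none of these steps. Our argument has three parts.
\begin{enumerate}
\item[(i)] Near the fiber diagonal, the model operator is inverted by dividing by $D_v^2+|\xi|^2+k^2$, which degenerates at $\xi=k=0$. We divide instead by $D_v^2+|\xi|^2+k^2+(x')^2$, where $x'$ is the value of $x$ at the right variable. The resulting parametrix has an error which is a smooth function of $x$, $k/x$ and $x/x'$, with no singularity at the fiber diagonal.
\item[(ii)] We solve $(\eth_\phi+k\gamma)u=f$ when $f$ is a section on $M$ depending smoothly on $k/x$. This only requires the \emph{solvability} of two model equations, and no information about their Green kernels. A formal solution is enough, because the inverse has norm at most $1/k$.
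\item[(iii)] The error in (i) differs from the data in (ii) by its dependence on $x/x'$. We solve away finitely many terms of its Taylor series at $x=k/x=0$. The remainder is then, to any prescribed finite order of regularity, a sum of data as in (ii) in which $x'$ or $k/x'$ is just a parameter.
\end{enumerate}
These steps prove polyhomogeneity without keeping track of index sets. The bounds on the index sets are read off afterwards, using the spectral theorem.

Several ingredients come from earlier work. The double space is that of \cite{KR,GTV}, and the two model operators are those of \cite{GH1,KR}. The iteration in (ii) is the method of compound asymptotic expansions \cite{MNP}, in the form given to it for low energy problems on asymptotically conical manifolds by Hintz \cite{Hintz} and Sussman \cite{Sussman}. The symbols in (i) are close in spirit to Vasy's second microlocalization at the zero section \cite{Vasy}, and Fourier transforms of polyhomogeneous families are studied systematically in \cite{Hintz3b}. Deducing a Fredholm property from an inequality near infinity is in the spirit of Carron \cite{Carron}. As far as we know, the reduction of the kernel to the single space by (i) and (iii) is new.

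The paper is organized as follows. In \S~\ref{kfb.0}, we recall the space of operators in Theorem~\ref{int.3} and two standard facts about expansions. In \S~\ref{do.0}, we derive the form of a Dirac operator near the boundary. Parts (i) and (ii) are carried out in \S~\ref{par.0} and \S~\ref{ss.0}. Part (iii) and the bounds on the index sets are in \S~\ref{le.0}. No result of \cite{KR} or \cite{GTV} is used in the proofs.

\numberwithin{equation}{section}

\section{Low energy fibered boundary operators}\label{kfb.0}

We use the language of manifolds with corners and polyhomogeneous functions of \cite{Melrose1992,MelroseAPS}. Set $h=\dim Y$, and fix a collar $[0,x_0)_x\times\pa M_\theta$. In local coordinates $\theta=(y,z)$ with $\phi(y,z)=y$, the algebra $\Diff^*_b$ is generated by the $b$-vector fields $\cV_b$, which are spanned by $x\pa_x,\pa_y,\pa_z$. The algebra $\Diff^*_\phi$ is generated by $x^2\pa_x,x\pa_y,\pa_z$. Primes refer to the right factor of $M^2$, and $\CId$ denotes smooth sections vanishing to infinite order at all boundary hypersurfaces. Throughout, $\chi\in\CI_c([0,\infty))$ is a cut-off function with small support, equal to $1$ near $0$.

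All our index sets are contained in $\bbR\times\bbN_0$. In a term $\rho^z(\log\rho)^p$, we call $z$ the exponent. The \textbf{leading term} of an expansion is the one with the smallest exponent and, for that exponent, the largest $p$. A lower bound on exponents places no restriction on logarithms. By contrast, for an index set $\cE$ we write $\cE\ge a$ if its exponents are at least $a$ and $(a,p)\notin\cE$ for $p>0$. This is the condition written $\inf\operatorname{Re}\cE\ge a$ in \cite{KR}.

The $\phi$-double space $M^2_\phi$ of \cite{MM} is obtained from $M^2$ by blowing up $(\pa M)^2$ and then the fiber diagonal $\{x'=0,\ x/x'=1,\ y=y'\}$. These blow-ups create the faces $\fbf$ and $\ff$, while $\lf$ and $\rf$ are the lifts of $\pa M\times M$ and $M\times\pa M$. The \textbf{$k,\phi$-double space} is
$$
 M^2_{k,\phi}=[M^2_\phi\times[0,\infty)_k;\ \fbf\times\{0\},\ \lf\times\{0\},\ \rf\times\{0\},\ \ff\times\{0\}].
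$$
Its new faces are called $\fbf_0,\lf_0,\rf_0,\ff_0$, and $\zf$ is the lift of $M^2_\phi\times\{0\}$. Write Schwartz kernels with respect to the Riemannian density of a fibered boundary metric in the right variable. The small calculus $\Psi^m_{k,\phi}(M;E)$ consists of the kernels that have a pseudodifferential singularity of order $m$ at the lifted diagonal, smoothly up to $\ff$, $\ff_0$ and $\zf$, and vanish to infinite order at the other faces. For an index family $\cE$, the space $\Psi^{m,\cE}_{k,\phi}(M;E)$ is the sum of the small calculus and the space of polyhomogeneous kernels with index family $\cE$.

Up to smooth positive factors, $x$, $x'$ and $k$ are products of boundary defining functions of $M^2_{k,\phi}$, and
\begin{equation}\label{kfb.1}
 \kappa:=\frac kx=\frac{\rho_{\zf}\rho_{\rf_0}}{\rho_{\lf}\rho_{\fbf}\rho_{\ff}},\qquad
 \kappa':=\frac k{x'}=\frac{\rho_{\zf}\rho_{\lf_0}}{\rho_{\rf}\rho_{\fbf}\rho_{\ff}},\qquad
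 \sigma:=\frac x{x'}=\frac{\rho_{\lf}\rho_{\lf_0}}{\rho_{\rf}\rho_{\rf_0}}.
\end{equation}
In each of these quotients of defining functions, the numerator and denominator have no common zero. Indeed, blowing up $H\times\{0\}$ separates $H$ from $\zf$, the first blow-up also separates $\fbf$ from $\lf_0$ and $\rf_0$, and $\lf,\rf,\ff$ are disjoint in $M^2_\phi$. Thus $\kappa,\kappa',\sigma$ are $b$-maps from $M^2_{k,\phi}$ to $[0,\infty]$.

We will recognize polyhomogeneity one finite order at a time. By a \textbf{monomial} on a compact manifold with corners $Z$, we mean a product $\prod_H\rho_H^{z_H}(\log\rho_H)^{p_H}$ over its boundary hypersurfaces.

\begin{lemma}\label{kfb.2}
\begin{enumerate}
\item[(a)] Given an index family $\cE$ and $N\in\bbN$, there are finitely many monomials $\mu_i$ and continuous linear maps $\Lambda_i:\cA^{\cE}_{\phg}(Z)\to\cC^N(Z)$ such that $u=\sum\mu_i\Lambda_iu$. The non-zero exponents of the $\mu_i$ come from $\cE$, and the $N$-jet of $\Lambda_iu$ vanishes at $H$ if $\cE|_H=\emptyset$.
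\item[(b)] Suppose that, for every $N$, a function $u$ is a finite sum of products of a monomial and a $\cC^N$ function, with exponents bounded below independently of $N$. Then $u$ is polyhomogeneous.
\end{enumerate}
\end{lemma}
\begin{proof}
Both statements are local. For (a), let $E_j$ retain the terms of exponent at most $N+1$ in the expansion in the $j$th boundary coordinate. These operators commute. Multiply out $u=\prod_j(E_j+(1-E_j))u$. Each summand is a sum of monomials in some of the boundary coordinates, with coefficients that are conormal functions of the other variables, vanishing to order $N+1$ in each remaining boundary coordinate. Such coefficients are $\cC^N$.

For (b), Taylor's formula in $\rho_H$ gives an expansion at $H$ to any prescribed order. The remainder satisfies any prescribed number of conormal estimates, with a fixed weight at the other faces. The coefficients are unique, hence independent of $N$. They satisfy the hypothesis on $H$, so they are polyhomogeneous by induction on the dimension. Their index sets are contained in those of $u$, since Taylor expansions in two variables can be taken in either order.
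\end{proof}

The second fact is the usual analysis of a regular singular point, as in \cite[Chapter~5]{MelroseAPS}. Let $\cH$ be the space of smooth sections of a vector bundle on a closed manifold. We call a family $J(\lambda)=J_0+\lambda J_1$ of continuous operators on $\cH$ \textbf{admissible} if $J(\lambda)^{-1}$ is meromorphic, has only real poles, and grows at most polynomially in vertical strips.

\begin{lemma}\label{kfb.3}
Let $J$ be admissible and let $L=J(t\pa_t)+tL'$, where $L'=L'_0(t)+L_1'(t)t\pa_t$ has coefficients that are operators on $\cH$ depending smoothly on $t\ge0$.
\begin{enumerate}
\item[(a)] If $g$ is polyhomogeneous at $t=0$ with exponents at least $\beta$, there is $v$ with the same properties such that $Lv-g$ vanishes to infinite order.
\item[(b)] If $v$ is conormal and $O(t^\alpha)$, and $Lv$ vanishes to infinite order, then $v$ is polyhomogeneous.
\item[(c)] Suppose that $g$ is polyhomogeneous on $[0,\infty]$ and that $t^{-\alpha}g$ has positive exponents at both ends, where $\alpha$ is not a pole of $J^{-1}$. Then $J(t\pa_t)v=g$ has a solution with the same properties.
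\end{enumerate}
The index sets of $v$ can be chosen to depend only on $L$, $\alpha$ and the index sets of $g$.
\end{lemma}
\begin{proof}
We have
$$
 t^z(\log t)^pg_0=J(t\pa_t)\operatorname{Res}_{\lambda=z}\frac{p!\,t^\lambda J(\lambda)^{-1}g_0}{(\lambda-z)^{p+1}},
$$
so (a) follows by induction and asymptotic summation. The Mellin transform $\widehat v(\lambda)=\int t^{-\lambda}v\,dt/t$ identifies expansions with meromorphic continuations decaying rapidly in vertical strips, a term $t^z(\log t)^p$ corresponding to a pole of order $p+1$ at $z$ \cite[Chapter~5]{MelroseAPS}. Thus (c) follows on setting $\widehat v=J^{-1}\widehat g$ on $\operatorname{Re}\lambda=\alpha$. In (b), we can cut off $v$ and write
$$
 \widehat v(\lambda)=J(\lambda)^{-1}\bigl(\widehat{Lv}(\lambda)-\widehat{L'v}(\lambda-1)\bigr).
$$
This improves an expansion of $v$ modulo $O(t^a)$ to one modulo $O(t^{a+1/2})$, and we iterate.
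\end{proof}

\section{Fibered boundary Dirac operators}\label{do.0}

Let $g_\phi$ be product-type up to order $2$, meaning that it differs from \eqref{int.1} by an element of $x^2\CI(M;S^2({}^\phi T^*M))$. Let $E\to M$ be a Hermitian Clifford module, with $\cl(\xi)^2=-|\xi|^2$ and with a unitary Clifford connection $\nabla$ on $M$. Let $\eth_\phi$ be its Dirac operator, and let $\gamma$ satisfy \eqref{int.2}. Following \cite{KR}, we work with
$$
 D=x^{-\frac{h+1}2}\eth_\phi\,x^{\frac{h+1}2},\qquad P=D+k\gamma,
$$
acting on the space $L^2_b$ defined by the density $\nu_b=x^{h+1}dg_\phi$. Its norm is denoted $\|\cdot\|$, and the Sobolev spaces $H^m_b$ and $H^m_\phi$ are both based on $L^2_b$.

Trivialize the two eigenbundles of $\gamma$ unitarily in the $x$ direction, so that $\gamma$ and the Hermitian metric are independent of $x$ on the collar. There,
\begin{equation}\label{do.1}
 D=D_v+xB,\qquad B=B_0(x\pa_x)+xB_1,\qquad B_1\in\Diff^1_b,
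\end{equation}
where $D_v$ and $B_0(\lambda)$ are independent of $x$. The \textbf{vertical family} $D_v$ consists of elliptic self-adjoint operators on the fibers. We assume that their kernels form a vector bundle $\ker D_v\to Y$. Let $\Pi$ be the fiberwise orthogonal projection onto it, and let $\Pi^\perp=\Id-\Pi$. The \textbf{indicial family} is
$$
 I(\lambda)=\Pi B_0(\lambda)\Pi\quad\text{acting on}\quad\CI(Y;\ker D_v),
$$
and an \textbf{indicial root} is a value of $\lambda$ for which it is not invertible. Set $c=\cl(dx/x^2)$. A covector along the fiber over $y$ is called horizontal if it has the form $a\,dx/x^2+\phi^*\eta/x$ with $a\in\bbR$ and $\eta\in T^*_yY$.

\begin{lemma}\label{do.2}
On $\pa M$, both $\gamma$ and Clifford multiplication by horizontal covectors anti-commute with $D_v$, and hence commute with $\Pi$. Moreover,
$$
 I(\lambda)=c\,(\lambda+\tfrac12-A),
$$
where $A$ is a self-adjoint elliptic operator of order one on $Y$ which anti-commutes with $c$ and commutes with $\gamma$.
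\end{lemma}
\begin{proof}
By \eqref{int.2}, $\gamma$ anti-commutes with $D_v$, with $B_0(\lambda)$ and with Clifford multiplication. Since $\nabla$ is a Clifford connection, we have for any function $f$ that
\begin{equation}\label{do.3}
 \eth_\phi\cl(df)+\cl(df)\eth_\phi=-2\nabla_{\grad f}-\operatorname{div}\grad f.
\end{equation}
Take $f=\varphi/x$ with $\varphi\in\CI(Y)$. Every horizontal covector is a value of such a $df$. Since $\grad f\in x\cV_b$, the right side of \eqref{do.3} is in $x\Diff^1_b$, and restriction to $\pa M$ gives the first claim.

For $f=-1/x$, we have $\grad f\in x^2\pa_x+x^2\cV_b$, with divergence $-hx+O(x^2)$. After conjugation, \eqref{do.3} becomes $Dc+cD=-x(2x\pa_x+1)$ modulo $x^2\Diff^1_b$. Take the coefficient of $x$ and apply $\Pi$ on both sides. This gives $I(\lambda)c+cI(\lambda)=-(2\lambda+1)$, so $I(-\frac12)$ anti-commutes with $c$. Since $\nu_b$ is a product density up to a factor $1+O(x^2)$, the operator $xI(x\pa_x)=x^{1/2}(cx\pa_x+I(-\frac12))x^{1/2}$ is symmetric for the product density. Hence $I(-\frac12)$ is symmetric. Its principal symbol is horizontal Clifford multiplication, so it is elliptic. We can therefore take $A=cI(-\frac12)$.
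\end{proof}

In particular, $I$ is admissible, and the indicial roots are the points of $\Spec A-\frac12$. They are symmetric about $-\frac12$. From now on, Lemma~\ref{do.2} is all that we use about the connection.

\begin{assumption}\label{do.4}
There are numbers $0<\epsilon\le\epsilon_1$ such that $(-1-\epsilon,\epsilon)$ contains no indicial root, and every element of the kernel of $D$ in $L^2_b$ is $O(x^{\epsilon_1})$.
\end{assumption}

Under the hypothesis of Theorem~\ref{int.3}, this holds with $\epsilon_1=\epsilon$ sufficiently small. This follows from the first assertion of Lemma~\ref{ss.1}, whose proof does not involve $\epsilon_1$.

Since $g_\phi$ is complete, $D$ is essentially self-adjoint. We write $\Pi_0$ for the orthogonal projection onto its kernel. As $P^2=D^2+k^2$, the operator $P$ has for $k>0$ a self-adjoint inverse $G$, with
\begin{equation}\label{do.5}
 \|G\|\le 1/k.
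\end{equation}
We regard $k$-dependent sections of $E$ as sections on the \textbf{single space}
$$
 X=M\times[0,\infty]_\kappa,\qquad k=x\kappa .
$$
The operators $P$ and $G$ always act at fixed $k$, so they commute with functions of $k$.

\begin{lemma}\label{do.6}
The operator $G$ preserves $\CId(X;E)$.
\end{lemma}
\begin{proof}
This space consists of the sections all of whose derivatives in $M\times(0,\infty)_k$ are $O(x^\ell(k+k^{-1})^{-\ell})$ for every $\ell$. The commutator $[P,(x+\eta)^{-\ell}]$ is $O((x+\eta)^{1-\ell})$ uniformly in $\eta>0$. Applying \eqref{do.5} and letting $\eta\to0$, we get by induction on $\ell$ that
$$
 \|x^{-\ell}Gf\|\le k^{-1}\bigl(\|x^{-\ell}f\|+C_\ell\|x^{1-\ell}Gf\|\bigr).
$$
Elliptic estimates on unit balls of $g_\phi$ then bound $G$ on each space $x^\ell H^m_\phi$ by a power of $k+k^{-1}$. Derivatives in $k$ are controlled by $\pa_kG=-G\gamma G$.
\end{proof}

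\section{A parametrix near the fiber diagonal}\label{par.0}

Fix $k_0>0$ and a function $\chi_0\in\CI_c([0,\infty))$ equal to $1$ on $[0,k_0]$.

\begin{proposition}\label{par.1}
There is $Q\in\Psi^{-1,\cQ}_{k,\phi}(M;E)$ such that $PQ=\chi_0(k)\Id-R$, with the following properties.
\begin{enumerate}
\item[(a)] The kernels of $Q$ and $R$ are supported where $\sigma$ lies in a compact subset of $(0,\infty)$.
\item[(b)] We have $\cQ|_{\ff}=\cQ|_{\zf}=\bbN_0$, $\cQ|_{\fbf_0}=h+\bbN_0$ and $\cQ|_{\ff_0}\ge0$, and $\cQ$ is empty at the other faces.
\item[(c)] With respect to $\nu_b$, the kernel of $R$ is a sum of two terms. The first is smooth and compactly supported in $(M\setminus\pa M)^2\times[0,\infty)_k$. The second is a smooth section $F(x,\kappa,\sigma,\theta,\theta')$ which is Schwartz in $\kappa\in[0,\infty)$ and supported in $x,x'\le x_0/2$.
\end{enumerate}
\end{proposition}

The proof takes the rest of this section.

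\subsection*{Step 0: Localization}
An elliptic $\phi$-differential operator has a parametrix in the small $\phi$-calculus, modulo an operator of order $-\infty$ in that calculus \cite{MM}. It can be chosen to depend smoothly on parameters and to be supported near the lifted diagonal. Thus $PQ_1=\chi_0(k)\Id-R_1$, where $Q_1$ lifts to an element of $\Psi^{-1}_{k,\phi}(M;E)$, and $R_1$ is smooth and compactly supported near the lifted diagonal in $M^2_\phi\times[0,\infty)$.

Apply a partition of unity to the right variable of $R_1$. The piece supported away from $\pa M$ is the first term in (c). We may therefore suppose that $x'$ is small on the support of $R_1$, and that $y'$ lies in a small chart over which $\phi$ and $E$ are trivialized. Set
$$
 w=(\sigma-1,\ y-y')\in\bbR^{h+1},\qquad W=w/x',
$$
where $y-y'$ is expressed in an orthonormal basis for $g_Y(y')$. Then $R_1$ is a smooth compactly supported function of $(x',k,W)$, with values in the space $\cH$ of smooth sections on the fiber. Everything below depends smoothly on the parameter $\theta'$, which we omit.

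For small $w$, the operator $U=\Pi(y)\Pi(y')+\Pi^\perp(y)\Pi^\perp(y')$ is invertible on $\cH$ and satisfies $\Pi(y)U=U\Pi(y')$. In the rest of this section, $\Pi$, $D_v$, $\gamma$ and $\cl$ are evaluated at $y'$. Since $U^{-1}D_v(y)U$ annihilates the range of $\Pi$, we have
\begin{equation}\label{par.2}
 U^{-1}PU=e_v\Pi^\perp+\sum_{j=0}^he_j\pa_{W_j}+e'k+e''x'.
\end{equation}
The coefficients are operators on $\cH$ depending smoothly on $(x',w)$. Setting $x'=0$, $w=0$ and taking the Fourier transform in $W$, we obtain
$$
 P_0=D_v+i\cl(\xi)+k\gamma,\qquad P_0^2=D_v^2+|\xi|^2+k^2,
$$
where the second identity follows from Lemma~\ref{do.2}.

\subsection*{Step 1: Inversion with an additional mass}
Set
$$
 r=\bigl((x')^2+k^2+|\xi|^2\bigr)^{1/2},\qquad\tau=x'/r.
$$
Let $S$ be the space of $\cH$-valued functions of $(x',k,\xi)\in[0,\infty)^2\times\bbR^{h+1}$ that are smooth in the polar coordinates $r$ and $(x',k,\xi)/r$, and Schwartz in $r\in[0,\infty)$. It contains the Fourier transform $a_0$ of $U^{-1}R_1$. Let $S'=S+r^{-1}\Pi S$, and write $\check a$ for the inverse Fourier transform of $a$ in $\xi$.

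Each of $\Pi^\perp$, $\xi_j$ and $k$ maps $\tau^dS'$ to $\tau^dS$, while $x'=\tau r$ maps $\tau^dS'$ to $\tau^{d+1}S$. Multiplication of $\check a$ by $w_j$ corresponds to the operator $ix'\pa_{\xi_j}=i\tau\,r\pa_{\xi_j}$ on $a$. Like multiplication by $x'$, it maps $\tau^dS$ to $\tau^{d+1}S$. Replacing the coefficients in \eqref{par.2} by their Taylor series in $(x',w)$ therefore defines, for every $d$, an operator
$$
 \widehat P:S'/\tau^dS'\to S/\tau^dS,
$$
and $\widehat P-P_0$ gains a factor of $\tau$.

Now put $q=P_0(D_v^2+r^2)^{-1}$. On the range of $\Pi$, it equals $r^{-2}(i\cl(\xi)+k\gamma)$ and preserves this range. On the range of $\Pi^\perp$, the operator $D_v^2$ is invertible. Hence $q$ maps $S$ to $S'$. Furthermore,
$$
 P_0\,q=\Id-\tau^2\,r^2(D_v^2+r^2)^{-1},
$$
and $r^2(D_v^2+r^2)^{-1}$ preserves $S$. Thus $\Id-\widehat Pq$ gains a factor of $\tau$. By iteration and Borel's lemma at $\tau=0$, there is
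\begin{equation}\label{par.3}
 a\in qa_0+\tau S'\quad\text{such that}\quad\widehat Pa=a_0\ \text{ modulo }\tau^dS\text{ for all }d.
\end{equation}
Let $Q_2=\chi(|w|)U\check a$, multiplied by cut-off functions in $(x',y',k)$. We take all cut-offs equal to $1$ on the support of $R_1$. We define $Q$ to be $Q_1$ plus the terms $Q_2$ coming from the various charts. Property (a) is then clear.

\subsection*{Step 2: The error term}
For every $d$, the difference $PQ_2-R_1$ is, apart from the cut-offs, a finite sum of terms $e(x',w)\check b$ with $e$ smooth and $b\in\tau^dS$. This follows from \eqref{par.3} and Taylor's formula with remainder for the coefficients of \eqref{par.2}. The commutator with $\chi(|w|)$ is covered by the same argument, since it is $x'$ times a coefficient vanishing near $w=0$.

Passing to the density $\nu_b$ multiplies a kernel by $(x')^{-h-1}$. With $\xi=x'\eta$, we have
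$$
 (x')^{-h-1}\check b=(2\pi)^{-h-1}\int e^{iw\cdot\eta}\,b(x',x'\kappa',x'\eta)\,d\eta .
$$
Here $\tau=(1+(\kappa')^2+|\eta|^2)^{-1/2}$, and $b$ is $\tau^d$ times a function of $x'/\tau$ and $\tau(1,\kappa',\eta)$ with bounded derivatives. Each derivative in $x'$, $\kappa'$ or $w$ costs at most a factor $\tau^{-1}$. Since $d$ is arbitrary, the error is smooth in $(x',\kappa',w)$ and Schwartz in $\kappa'$. As $x'=x/\sigma$ and $\kappa'=\sigma\kappa$, this proves (c).

\subsection*{Step 3: The kernel of the parametrix}
We need the simplest case of the pushforward theorem of \cite{Melrose1992}. If $\Theta$ is Schwartz on $[0,\infty)^2$, then
\begin{equation}\label{par.4}
 \int_0^\infty\Theta(t,\rho/t)\frac{dt}t\ \in\ \CI([0,\infty)_\rho)+\CI([0,\infty)_\rho)\log\rho,
\end{equation}
and the integral is Schwartz as $\rho\to\infty$, smoothly in any parameters. Indeed, its Mellin transform is the restriction to the diagonal of the double Mellin transform of $\Theta$, so its only singularities are poles of order at most two on $\bbN_0$.

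Write $(x',k)=\rho\omega$ with $|\omega|=1$. Choose $\varphi\in\CI_c((1,2))$ with $\int\varphi(t)\,dt/t=1$. The function $t\varphi(|\zeta|)a(t\zeta)$ is smooth and compactly supported in $\zeta$, and Schwartz in $t\in[0,\infty)$. Hence the identity $a=\int\varphi(r/t)\,a\,dt/t$ gives
\begin{equation}\label{par.5}
 \check a=\int_0^\infty t^h\,\Theta(t,\rho/t,tW;\omega)\frac{dt}t,
\end{equation}
with $\Theta$ Schwartz on $[0,\infty)^2\times\bbR^{h+1}$ and smooth in $\omega$.

Where $W$ is bounded, $(\rho,\omega,W)$ are coordinates on $M^2_{k,\phi}$. The function $\rho$ defines $\ff_0$, and the two components of $\omega$ define $\ff$ and $\zf$. By \eqref{par.4}, $\check a\in\CI+\CI\log\rho$ there.

Where $|W|\ge1$, the functions $s=1/|W|$ and $|w|$ define $\fbf$ and $\ff$ in $M^2_\phi$. Blowing up $\fbf\times\{0\}$ introduces the coordinate $k/s$. Blowing up $\ff\times\{0\}$ then introduces the polar coordinates $(|w|,k/s)=\hat\rho\,\omega$, where $\hat\rho=\rho|W|$. So $s$ defines $\fbf_0$ and $\hat\rho$ defines $\ff_0$ away from $\fbf$. Near $\fbf$, the functions $s$ and $\omega$ are smooth, and $1/\hat\rho$ defines $\fbf$. Rescaling $t$ in \eqref{par.5} gives
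$$
 \check a=s^h\int_0^\infty t^h\,\Theta\bigl(st,\hat\rho/t,tW/|W|;\omega\bigr)\frac{dt}t .
$$
By \eqref{par.4}, this lies in $s^h(\CI+\CI\log\hat\rho)$ and vanishes to infinite order at $\fbf$.

It remains to exclude a logarithm at order zero at $\ff_0$. For this, it suffices to show that $\check a$ is bounded. If $h\ge1$, this holds because $r^{-1}\le|\xi|^{-1}$ is locally integrable. If $h=0$, then by \eqref{par.3},
$$
 a=ir^{-2}\cl(\xi)\Pi a_0+O\bigl((1+\rho r^{-2})(1+r)^{-2}\bigr).
$$
The last term has bounded integral in $\xi$. The first term contributes the convolution of a Schwartz function with a multiple of the bounded function $\operatorname{sgn}(W)e^{-\rho|W|}$. This proves (b), and with it Proposition~\ref{par.1}.\qed

\section{The resolvent on the single space}\label{ss.0}

We begin with the model problems at the faces $\kappa=0$ and $x=0$ of $X$.

\begin{lemma}\label{ss.1}
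The kernel of $D$ in $L^2_b$ is finite dimensional, and its elements are polyhomogeneous with exponents at least $\epsilon$. Suppose that $g$ is polyhomogeneous on $M$ with exponents at least $\beta$, where $0<\beta\le\min\{\epsilon_1,1\}$. Then
$$
 g=\Pi_0g+Dv,
$$
where $v$ is polyhomogeneous with exponents at least $\beta-1$, and with an index set depending only on that of $g$.
\end{lemma}
\begin{proof}
We first prove the Hardy inequality
\begin{equation}\label{ss.2}
 \|xu\|\le C\|Du\|
\end{equation}
for smooth $u$ compactly supported in $0<x<\eta$, with $\eta$ small. Write $u_0=\Pi u$ and $u_\perp=\Pi^\perp u$. Locally, $xB=cx^2\pa_x+\sum c_ix\pa_{y_i}$ modulo $x\Diff^1_\phi$, where $c$ and $c_i=\cl(dy_i/x)$ are evaluated at $x=0$. By Lemma~\ref{do.2}, they commute with $\Pi$ and anti-commute with $D_v$. It follows, with an integration by parts for the second estimate, that
$$
 \|\Pi Du_\perp\|\le C\eta\|u_\perp\|_{H^1_\phi},\qquad|\operatorname{Re}\langle D_vu_\perp,xBu_\perp\rangle|\le C\eta\|u_\perp\|^2_{H^1_\phi}.
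$$
Combining the second estimate with $\|u_\perp\|\le C\|D_vu_\perp\|$ and the elliptic estimate for $D$, we get $\|u_\perp\|_{H^1_\phi}\le C\|Du_\perp\|$.

Next, $Du_0=xBu_0$, so $\|Du_0\|\le C\|xu_0\|_{H^1_b}$. Also $\Pi Du_0=I(x\pa_x-1)(xu_0)+x^2\Pi B_1u_0$. Since $-\frac12\notin\Spec A$, the Mellin transform gives $\|xu_0\|_{H^1_b}\le C\|\Pi Du_0\|$ for small $\eta$. Altogether,
$$
 \|xu_0\|_{H^1_b}\le C\|Du\|+C\eta\|u_\perp\|_{H^1_\phi},\qquad\|u_\perp\|_{H^1_\phi}\le C\|Du\|+C\|xu_0\|_{H^1_b},
$$
and \eqref{ss.2} follows.

Let $\cD=\{u\in x^{-1}L^2_b\mid Du\in L^2_b\}$, with the graph norm. Compactly supported sections are dense in $\cD$, because $[D,\chi(x/t)]$ is $O(x)$ uniformly in $t$ and is supported where $x$ is comparable to $t$. By \eqref{ss.2}, there is thus a compact subset $Z$ of the interior such that $\|u\|_{\cD}\le C(\|Du\|+\|u\|_{L^2(Z)})$. By Rellich's lemma, $D:\cD\to L^2_b$ has finite dimensional kernel and closed range. Any section orthogonal to the range is annihilated by $D$, so $g-\Pi_0g=Dv$ for some $v\in\cD$.

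We turn to regularity. Suppose that $u\in x^{-1}L^2_b$ and $Du\in\CId$. The adjoint of the identity in Proposition~\ref{par.1} at $k=0$ gives $u=Q^*Du+R^*u$. By properties (a) and (b), $Q^*$ preserves $\CId$. By (a), (c) and Schur's test, $R^*$ maps $x^{-1}L^2_b$ into $x^{-1}H^m_b$ for all $m$. So $u$ is conormal. On the collar, set
\begin{equation}\label{ss.3}
 T=x^{-1}\Pi+\Pi^\perp,\qquad J(\lambda)=D_v+B_0(\lambda-1)\Pi .
\end{equation}
The family $J$ is triangular, with diagonal entries $I(\lambda-1)$ and $\Pi^\perp D_v\Pi^\perp$, so it is admissible. By \eqref{do.1}, $DT$ has the form $J(x\pa_x)+xL'$ of Lemma~\ref{kfb.3}. Part (b) of that lemma, applied to $T^{-1}u$, shows that $u$ is polyhomogeneous with a fixed index set. This applies to the kernel of $D$. It also applies to $v-v_1$, where $v_1\in x^{-1}L^2_b$ is the polyhomogeneous solution of $Dv_1=g-\Pi_0g$ modulo $\CId$ provided by part (a). Thus $v$ is polyhomogeneous.

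Finally, let $u\in x^{-1}L^2_b$ have leading term $x^z(\log x)^pu_1$, and suppose that the exponents of $Du$ exceed $z+1$. Then $D_vu_1=0$, and the identity $x^{-1}\Pi Du=\Pi Bu$ gives $I(z)u_1=0$. As $z>-1$, Assumption~\ref{do.4} forces $z\ge\epsilon$. This gives both lower bounds on the exponents.
\end{proof}

At $x=0$, the model acts on sections of $\ker D_v$ over the cone $(0,\infty)_\kappa\times Y$. It is
$$
 P_{\cC}=\kappa^{-1}I(-\kappa\pa_\kappa)+\gamma=c\Bigl(-\pa_\kappa+\frac{1}{2\kappa}-\frac A\kappa\Bigr)+\gamma .
$$
By Lemma~\ref{do.2}, $P_{\cC}$ is symmetric for $\frac{d\kappa}\kappa dg_Y$ and commutes with $A^2$, and $P_{\cC}-\gamma$ anti-commutes with $\gamma$. In the next lemma, polyhomogeneous sections are understood to be Schwartz as $\kappa\to\infty$.

\begin{lemma}\label{ss.4}
\begin{enumerate}
\item[(a)] If $g$ is polyhomogeneous with exponents at least $\beta$, where $\beta\le0$, then $P_{\cC}v=g$ has a polyhomogeneous solution with exponents at least $\beta+1$. Its index set depends only on that of $g$.
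\item[(b)] Let $v\ne0$ be polyhomogeneous, with $P_{\cC}v=0$ and $A^2v=a^2v$ for some $a>0$. Then the leading term of $v$ has exponent $\frac12-a$ and no logarithm.
\end{enumerate}
\end{lemma}
\begin{proof}
For compactly supported $v$, integration by parts gives
\begin{equation}\label{ss.5}
 \operatorname{Re}\langle P_{\cC}v,\gamma v\rangle=\|v\|^2,\qquad\text{hence}\qquad\|v\|\le\|P_{\cC}v\|.
\end{equation}
Lemma~\ref{kfb.3} applies to $\kappa P_{\cC}$, and its part (a) reduces (a) to the case where $g$ vanishes to infinite order at $\kappa=0$. By \eqref{ss.5} and the Riesz representation theorem, there is then a distributional solution $v\in L^2$. Elliptic estimates in $(\log\kappa,y)$ show that it is conormal at $\kappa=0$, so it is polyhomogeneous there by Lemma~\ref{kfb.3}(b). Its leading exponent $z$ is positive and $-z$ is an indicial root, so $z\ge1+\epsilon$. To see that $v$ is Schwartz at infinity, apply \eqref{ss.5} to $(1-\chi(\kappa))(\kappa^{-1}+\eta)^{-\ell}v$, which is justified by cutting off at infinity, and argue as in Lemma~\ref{do.6}.

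In (b), the sum of the terms of smallest exponent is annihilated by $\kappa\pa_\kappa+A-\frac12$. It therefore has exponent $\frac12\pm a$ and no logarithm. With the plus sign, the boundary term in \eqref{ss.5} is $O(\kappa^{2a})$ and tends to zero, which would give $v=0$.
\end{proof}

Let $\cS$ be the Fr\'echet space of smooth sections on $X$ vanishing to infinite order at $\kappa=\infty$.

\begin{proposition}\label{ss.6}
There is an index family $\cE$, empty at $\kappa=\infty$, such that $G:\cS\to\cA^{\cE}_{\phg}(X;E)$ is continuous.
\end{proposition}
\begin{proof}
Let $\cA^{a,b}$ denote the polyhomogeneous sections on $X$ with exponents at least $a$ at $x=0$ and at least $b$ at $\kappa=0$, vanishing to infinite order at $\kappa=\infty$. Set $\delta=\min\{\epsilon,1\}$. We claim that
\begin{equation}\label{ss.7}
 \cA^{0,0}\subset P\cA^{-1,-1}+k^\delta\cA^{0,0}.
\end{equation}

Expand an element of $\cA^{0,0}$ at $x=0$ and substitute $x=k/\kappa$. Modulo $\cA^{\delta,0}$, we get a finite sum of terms $\chi(x)k^z(\log k)^pg(\kappa,\theta)$, where $0\le z<\delta$ and $g$ has exponents at least $-z$. Solve $P_{\cC}v=\Pi g$ by Lemma~\ref{ss.4}, and set
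$$
 v_\perp=D_v^{-1}\Pi^\perp\bigl(g-\kappa^{-1}B_0(-\kappa\pa_\kappa)v\bigr).
$$
The exponents of $v$ and $v_\perp$ are at least $1-z$ and $-z$ respectively. By \eqref{do.1}, applying $P$ to $\chi(x)k^z(\log k)^p(k^{-1}v+v_\perp)$ gives back the term we started with, modulo $\cA^{1,0}$.

We are left with an element of $\cA^{\delta,0}$, which we expand at $\kappa=0$. Modulo $\cA^{\delta,\delta}=k^\delta\cA^{0,0}$, it is a finite sum of terms $\chi(\kappa)k^z(\log k)^pg$, where $0\le z<\delta$ and $g$ is polyhomogeneous on $M$ with exponents at least $\delta-z$. Write $g=\psi+Dv$ with $\psi=\Pi_0g$, as in Lemma~\ref{ss.1}. Since $[D,\chi(\kappa)]=-k\chi'(\kappa)c$, we have
$$
 P\bigl(\chi(\kappa)(k^{-1}\gamma\psi+v)\bigr)=\chi(\kappa)g+k\chi(\kappa)\gamma v-\chi'(\kappa)c(\gamma\psi+kv).
$$
After multiplication by $k^z(\log k)^p$, the last two terms lie in $\cA^{\delta,\delta}$. This proves \eqref{ss.7}.

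Given $f\in\cS$, iterate \eqref{ss.7} and take an asymptotic sum $u\sim\sum_jk^{j\delta}u_j$, with $u_j\in\cA^{-1,-1}$, such that $f-Pu\in\CId(X;E)$. At each stage, the index sets are independent of $f$. By Lemma~\ref{do.6}, $Gf=u+G(f-Pu)$ lies in a fixed space $\cA^{\cE}_{\phg}(X;E)$. The graph of $G$ is closed by \eqref{do.5}, so $G$ is continuous.
\end{proof}

Continuity lets us add parameters and work with finite regularity.

\begin{corollary}\label{ss.8}
For every $N$, there are $N'$ and finitely many monomials $\mu_i$ on $X$ with the following property. Let $Z$ be a compact manifold with corners, and let $f$ be a $\cC^{N'}$ section on $X\times Z$ whose $N'$-jet vanishes at $\kappa=\infty$. Then
$$
 Gf=\sum\mu_iv_i,\qquad v_i\in\cC^N(X\times Z).
$$
The $N$-jets of the $v_i$ vanish at $\kappa=\infty$, and over any boundary hypersurface of $Z$ where the $N'$-jet of $f$ vanishes. The exponents of the $\mu_i$ are bounded below independently of $N$.
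\end{corollary}
\begin{proof}
With $\Lambda_i$ as in Lemma~\ref{kfb.2}(a), the maps $\Lambda_iG:\cS\to\cC^N(X)$ are continuous, hence bounded with respect to some $\cC^{N''}$ norm. They extend by density to the $\cC^{N''}$ sections whose jet vanishes at $\kappa=\infty$. The identity $G=\sum\mu_i\Lambda_iG$ persists by \eqref{do.5}. Take $N'=N''+N$, so that $f$ is a $\cC^N$ map from $Z$ to this Banach space.
\end{proof}

\section{Low energy limit of the resolvent}\label{le.0}

We can now state and prove the precise form of Theorem~\ref{int.3}. Recall that $(\eth_\phi+k\gamma)^{-1}=x^{\frac{h+1}2}Gx^{-\frac{h+1}2}$.

\begin{theorem}\label{le.1}
Suppose that Assumption~\ref{do.4} holds, and set $\nu=\min\{\epsilon,\epsilon_1-1\}$. Then $G=(D+k\gamma)^{-1}$ belongs to $\Psi^{-1,\cG}_{k,\phi}(M;E)$, where $\cG$ is empty at $\lf$, $\rf$ and $\fbf$, and
$$
 \cG|_{\ff}=\bbN_0,\quad\cG|_{\ff_0}\ge0,\quad\cG|_{\fbf_0}\ge h,\quad\cG|_{\zf}\ge-1,\quad\cG|_{\lf_0}\ge\nu,\quad\cG|_{\rf_0}\ge h+1+\nu .
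$$
If $\epsilon_1>\frac12$, and in particular if $\epsilon+\epsilon_1>1$, one can take $\cG|_{\zf}=(\bbN_0-1)\cup\cN$, where $\cN$ is an index set with positive exponents.
\end{theorem}

Since $k_0$ is arbitrary, it suffices to work in $k\le k_0$, where Proposition~\ref{par.1} gives
$$
 G=Q+GR.
$$
Let $K$ be the kernel of $GR$ with respect to $\nu_b$. It is obtained by applying $G$ to the left variable of the kernel of $R$. With respect to $dg_\phi$, the kernel of $GR$ is $(x')^{h+1}K$.

\subsection*{Step 0: Turning the right variable into a parameter}
The term $F$ of Proposition~\ref{par.1} depends on $\sigma=x/x'=\kappa'/\kappa$, so Corollary~\ref{ss.8} does not apply to it directly. With $T$ and $J$ as in \eqref{ss.3}, choose $\alpha\in(0,1)$ such that $\alpha+\mathbb Z$ contains no pole of $J^{-1}$. Let $\cF$ be the space of sections $V(x,\kappa,\sigma,\theta,\theta')$ such that
\begin{itemize}
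\item $V$ is polyhomogeneous in $\sigma\in[0,\infty]$, and $\sigma^{-\alpha}V$ has positive exponents at both ends;
\item $V$ is smooth in the other variables, compactly supported in $x\in[0,x_0)$, and Schwartz in $\kappa\in[0,\infty)$.
\end{itemize}
Then $F\in\cF$, and the exponents of elements of $\cF$ exceed $-1$ at both ends.

\begin{lemma}\label{le.2}
For every $N'$, in the region $x'\le x_0/2$, $\kappa'\le2$, we can write
\begin{equation}\label{le.3}
 F=PTV+\sum_{z,p}(x')^z(\log x')^pf_{z,p}(x,\kappa,\theta;x',\theta')+\sum_{z,p}(\kappa')^z(\log\kappa')^pg_{z,p}(x,\kappa,\theta;\kappa',\theta').
\end{equation}
Here $V\in\cF$, the sums are finite with $z>-1$, and $f_{z,p}$ and $g_{z,p}$ are $\cC^{N'}$ with vanishing $N'$-jet at $\kappa=\infty$.
\end{lemma}
\begin{proof}
We have $PT=J(x\pa_x)+xL'+\kappa\gamma(\Pi+x\Pi^\perp)$. On functions of $(x,\kappa,\sigma)$, the vector field $x\pa_x$ acts as $x\pa_x-\kappa\pa_\kappa+\sigma\pa_\sigma$. So $PT$ preserves $\cF$, and
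$$
 PT\bigl(x^i\kappa^jV_{ij}(\sigma)\bigr)=x^i\kappa^jJ(\sigma\pa_\sigma+i-j)V_{ij}
$$
modulo terms of higher total degree in $(x,\kappa)$. By Lemma~\ref{kfb.3}(c), we can therefore solve away any finite part of the Taylor series of $F$ at $x=\kappa=0$, using terms $\chi(x)\chi(\kappa)x^i\kappa^jV_{ij}$. Take $\ell=N'+2$, and do this for all degrees less than $4\ell$. We obtain
$$
 F=PTV+x^{2\ell}F_1+\kappa^{2\ell}F_2,\qquad V,F_1,F_2\in\cF .
$$

Expand $F_1$ at $\sigma=\infty$:
$$
 F_1=\sum_{-1<z<\ell}\ \sum_p\sigma^{-z}(\log\sigma)^pF_{z,p}(x,\kappa,\theta,\theta')+F_1'.
$$
The remainder $F_1'$ is $O(\sigma^{-\ell}+\sigma^{1-\ell})$ on all of $(0,\infty)$, and so are its derivatives under $\sigma\pa_\sigma$ and in the other variables. Now substitute $\sigma=x/x'$. Then $x^{2\ell}F_1'$ is conormal in $(x,x')$ and $O((xx')^{\ell-1})$, so it is $\cC^{\ell-2}$. The other terms of $x^{2\ell}F_1$ are sums of monomials in $x'$ times smooth multiples of $x^{2\ell-z}(\log x)^j$, and the latter are $\cC^\ell$. This gives the first sum in \eqref{le.3}.

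Since $1/\sigma=\kappa/\kappa'$, the same argument applies to $\kappa^{2\ell}F_2$, with $(x,x',\sigma)$ replaced by $(\kappa,\kappa',1/\sigma)$. This gives the second sum. Rapid decay as $\kappa\to\infty$ is preserved throughout.
\end{proof}

\subsection*{Step 1: Polyhomogeneity}
Fix $N$, and take $N'$ from Corollary~\ref{ss.8}. In the region $\kappa'\le2$, applying $G$ to \eqref{le.3} gives
\begin{equation}\label{le.4}
 GF=TV+\sum(x')^z(\log x')^p\,Gf_{z,p}+\sum(\kappa')^z(\log\kappa')^p\,Gg_{z,p}.
\end{equation}
Indeed, $G$ acts at fixed $k$ and $x'$, hence at fixed $\kappa'$. Corollary~\ref{ss.8} applies to $f_{z,p}$ with parameters $(x',\theta')$, and to $g_{z,p}$ with parameters $(\kappa',\theta')$.

In the region $\kappa'\ge1$, the corollary applies directly to $F(x,\kappa,\kappa'/\kappa,\theta,\theta')$. Since $\kappa$ and $\kappa'$ are comparable on its support, this section is smooth on $X\times[1,\infty]_{\kappa'}\times\pa M$ and vanishes to infinite order at $\kappa=\infty$ and at $\kappa'=\infty$. The corollary also applies directly to the interior term of $R$, with the right variable as the parameter.

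Now pull everything back to $M^2_{k,\phi}$, using the projections to $M$ and the $b$-maps \eqref{kfb.1}. We find that $K$ is locally a finite sum of products of a monomial and a $\cC^N$ section, with exponents bounded below independently of $N$. For $TV$, this follows from Lemma~\ref{kfb.2}(a). By Lemma~\ref{kfb.2}(b), $K$ is polyhomogeneous. It vanishes to infinite order where $\kappa$ or $\kappa'$ is infinite, that is, at $\lf$, $\rf$, $\fbf$ and $\ff$.

Thus $G\in\Psi^{-1,\cG}_{k,\phi}(M;E)$ for some $\cG$, with the stated index sets at these four faces. The remaining assertions concern the first terms of expansions that are now known to exist. They can therefore be checked over the interior of each face.

\subsection*{Step 2: The order at $\fbf_0$ and $\ff_0$}
Consider a region where $k$ is small and $\kappa,\kappa'$ lie in a compact subset of $(0,\infty)$. The argument of Step 1 shows that $K$ is polyhomogeneous in $k$ there, with coefficients that are smooth in $(\kappa,\kappa',\theta,\theta')$. By Schur's test, $R$ is uniformly bounded on $L^2_b$, so $\|GR\|\le C/k$.

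Pair $K$ on both sides with sections $\varphi(k/x,\theta)$, where $\varphi$ has compact support in $(0,\infty)\times\pa M$. These sections have bounded norm. So the leading term of $K$ cannot be more singular than $k^{-1}$, and $(x')^{h+1}K=O(k^h)$. Every interior point of $\fbf_0$ or $\ff_0$ has a neighborhood in such a region, and $k$ is a boundary defining function there. Together with Proposition~\ref{par.1}(b), this gives $\cG|_{\fbf_0}\ge h$ and $\cG|_{\ff_0}\ge0$.

\subsection*{Step 3: The expansion at $\zf$}
Let $f\in\CI_c(M\setminus\pa M;E)$ and $g=f-\Pi_0f$. Write $g=Dv$ by Lemma~\ref{ss.1}, with $\beta=\min\{\epsilon_1,1\}$. For $0<s'<\beta$ and $t\to0$, we have
$$
 \|\chi(t/x)v\|=O(t^{s'-1}),\qquad\|g-D(\chi(t/x)v)\|=O(t^{s'}).
$$
The spectral projections of $D$ therefore satisfy $\|1_{[-t,t]}(D)g\|=O(t^{s'})$. Summing over dyadic $t$, we see that $g$ is in the range of $|D|^s$ for $0<s<\beta$.

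The operator $G$ commutes with $D^2$ and has square $(D^2+k^2)^{-1}$. For $s\le\frac12$, the norm of $|D|^sG|D|^s$ is thus at most $\sup_{\lambda\ge0}\lambda^{2s}(\lambda^2+k^2)^{-1/2}\le k^{2s-1}$. Also, $G\Pi_0=\Pi_0G=k^{-1}\gamma\Pi_0$. For any two test sections $f_1,f_2$, it follows that
$$
 \bigl\langle(G-k^{-1}\gamma\Pi_0)f_1,f_2\bigr\rangle=O(k^{2s-1})\qquad\text{if }0<s\le\tfrac12\text{ and }s<\epsilon_1 .
$$
So the expansion of $G$ at $\zf$ begins with $k^{-1}\gamma\Pi_0$, and every other term $k^z(\log k)^p$ satisfies
\begin{equation}\label{le.5}
 \begin{cases}z>0\ \text{ or }\ z=p=0,&\text{if }\epsilon_1>\frac12,\\ z\ge2\epsilon_1-1,&\text{if }\epsilon_1\le\frac12.\end{cases}
\end{equation}
The part of $G$ in the small calculus is smooth at $\zf$, so this proves both assertions about $\cG|_{\zf}$.

\subsection*{Step 4: The order at $\lf_0$ and $\rf_0$}
Let $k^z(\log k)^p$ be the order of the leading term of $G$ at $\lf_0$, if there is one. Choose $f\in\CI_c(M\setminus\pa M;E)$ that pairs non-trivially with its coefficient. By Proposition~\ref{ss.6}, $u=\chi_0(k)Gf$ is polyhomogeneous on $X$. Its terms of smallest exponent at $x=0$ are
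$$
 k^z\sum_{j\le p}(\log k)^jv_j(\kappa,\theta),\qquad v_p\ne0 .
$$
Near $x=0$, we have $Pu=0$, and $P=D_v+k(\kappa^{-1}B+\gamma)$ commutes with functions of $k$. Hence $D_vv_j=0$. The equation $k^{-1}\Pi Pu=0$ then gives $P_{\cC}v_j=0$.

Let $\pi$ be the orthogonal projection onto an eigenspace $\{A^2=a^2\}$, $a>0$, such that $\pi v_p\ne0$. Set $\lambda=a-\frac12$. This is an indicial root greater than $-\frac12$, so $\lambda\ge\epsilon$. By Lemma~\ref{ss.4}(b), each non-zero $\pi v_j$ begins with $\kappa^{-\lambda}=x^\lambda k^{-\lambda}$, without a logarithm. The joint expansion of $\pi\Pi u$ at the corner $x=\kappa=0$ therefore contains $x^\lambda k^{z-\lambda}$ times a polynomial in $\log k$ of degree exactly $p$. Consequently, $k^{z-\lambda}(\log k)^p$ occurs in the expansion of $u$ at $\kappa=0$, with a coefficient whose expansion at $\pa M$ contains $x^\lambda$. By Step 3, there are three possibilities.
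\begin{itemize}
\item This term is $k^{-1}\gamma\Pi_0f$. Then $p=0$ and $\lambda\ge\epsilon_1$, so $z\ge\epsilon_1-1$.
\item The first case of \eqref{le.5} applies. Then $z\ge\lambda\ge\epsilon$, and $p=0$ if $z=\epsilon$.
\item The second case of \eqref{le.5} applies. Then $z\ge\epsilon+2\epsilon_1-1>\nu$.
\end{itemize}
In each case, $\cG|_{\lf_0}\ge\nu$. Since $G$ is self-adjoint, its kernel with respect to $\nu_b$ satisfies the same bound at $\rf_0$. Multiplying by $(x')^{h+1}$ gives $\cG|_{\rf_0}\ge h+1+\nu$. This completes the proof of Theorem~\ref{le.1}.\qed

\begin{remark}
Polyhomogeneity of the resolvent of $D^2$ also follows without composing operators, because
$$
 (D^2+k^2)^{-1}=\frac1{2k}(\gamma G+G\gamma).
$$
If no $\gamma$ is given, one passes as in \cite{KR} to $D\oplus(-D)$, with $\gamma$ exchanging the two summands. We have not addressed the other results of \cite{KR}, such as the sharper orders for this resolvent, the Fredholm theory at general weights, or the application to suspended operators.
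\end{remark}

\begin{thebibliography}{99}

\bibitem{Carron} G.~Carron, \emph{Th\'eor\`emes de l'indice sur les vari\'et\'es non-compactes}, J. Reine Angew. Math. \textbf{541} (2001), 81--115.

\bibitem{GSV} D.~Grieser, \'A.~S\'anchez-Hern\'andez and B.~Vertman, \emph{Analysis on fibred cusp spaces}, arXiv:2507.15467.

\bibitem{GTV} D.~Grieser, M.~Talebi and B.~Vertman, \emph{Spectral geometry on manifolds with fibered boundary metrics I: Low energy resolvent}, J. \'Ec. polytech. Math. \textbf{9} (2022), 959--1019.

\bibitem{GH1} C.~Guillarmou and A.~Hassell, \emph{Resolvent at low energy and Riesz transform for Schr\"odinger operators on asymptotically conic manifolds. I}, Math. Ann. \textbf{341} (2008), 859--896.

\bibitem{GH2} C.~Guillarmou and A.~Hassell, \emph{Resolvent at low energy and Riesz transform for Schr\"odinger operators on asymptotically conic manifolds. II}, Ann. Inst. Fourier \textbf{59} (2009), 1553--1610.

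\bibitem{GS} C.~Guillarmou and D.~Sher, \emph{Low energy resolvent for the Hodge Laplacian: applications to Riesz transform, Sobolev estimates, and analytic torsion}, Int. Math. Res. Not. (2015), 6136--6210.

\bibitem{Hintz} P.~Hintz, \emph{A sharp version of Price's law for wave decay on asymptotically flat spacetimes}, Comm. Math. Phys. \textbf{389} (2022), 491--542.

\bibitem{Hintz3b} P.~Hintz, \emph{Microlocal analysis of operators with asymptotic translation- and dilation-invariances}, arXiv:2302.13803.

\bibitem{KR} C.~Kottke and F.~Rochon, \emph{Low energy limit for the resolvent of some fibered boundary operators}, Comm. Math. Phys. \textbf{390} (2022), 231--307. Numbering refers to arXiv:2009.10108.

\bibitem{KR1} C.~Kottke and F.~Rochon, \emph{Quasi-fibered boundary pseudodifferential operators}, arXiv:2103.16650.

\bibitem{MNP} V.~Maz'ya, S.~Nazarov and B.~Plamenevskij, \emph{Asymptotic theory of elliptic boundary value problems in singularly perturbed domains}, Vol.~I, Birkh\"auser, 2000.

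\bibitem{MM} R.~Mazzeo and R.~B.~Melrose, \emph{Pseudodifferential operators on manifolds with fibred boundaries}, Asian J. Math. \textbf{2} (1998), 833--866.

\bibitem{Melrose1992} R.~B.~Melrose, \emph{Calculus of conormal distributions on manifolds with corners}, Internat. Math. Res. Notices (1992), 51--61.

\bibitem{MelroseAPS} R.~B.~Melrose, \emph{The Atiyah--Patodi--Singer index theorem}, A K Peters, 1993.

\bibitem{Sussman} E.~Sussman, \emph{Complete asymptotic analysis of low energy scattering for Schr\"odinger operators with a short-range potential}, arXiv:2411.04220.

\bibitem{Vaillant} B.~Vaillant, \emph{Index and spectral theory for manifolds with generalized fibred cusps}, arXiv:math/0102072.

\bibitem{Vasy} A.~Vasy, \emph{Resolvent near zero energy on Riemannian scattering (asymptotically conic) spaces}, arXiv:1808.06123.

\end{thebibliography}

\end{document}
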